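\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\ball}{\mathbb{B}_n}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of the Schwarz-Pick lemma for harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a reflection, a first-order differential equation and Jensen's inequality, we prove Liu's sharp gradient estimate for bounded harmonic functions on the unit ball of $\mathbb{R}^n$, with no appeal to the Khavinson conjecture or to special functions.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the main theorem of Liu \cite{Liu22}, which he derived from his solution \cite{Liu21} of the Khavinson conjecture. Let $\ball$ be the unit ball of $\mathbb{R}^n$, let $\sph$ be its boundary, and put
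\[
\kappa_n:=\frac{2m_{n-1}(\mathbb{B}_{n-1})}{m_n(\ball)},
\]
where $m_n$ is $n$-dimensional volume. Let $U$ be the Poisson integral of the function $\zeta\mapsto\sgn\zeta_1$ on $\sph$. We give a direct proof of the following result.

\begin{theorem}[Liu]\label{thm:main}
Let $u:\ball\to(-1,1)$ be harmonic and let $x\in\ball$.
\begin{enumerate}
\item[(i)] If $n=2$ or $n\geq4$, then
\begin{equation}\label{eqn:main}
|\nabla u(x)|\leq\frac{\kappa_n}{1-|x|^2}.
\end{equation}
For $n\geq4$, equality occurs exactly when $x=0$ and $u=U\circ T$ with $T$ orthogonal. For $n=2$, it occurs exactly when $u=U\circ T$ with $T$ a conformal automorphism of the disc such that $T(x)=0$.
\item[(ii)] If $n=3$, then
\begin{equation}\label{eqn:main3}
|\nabla u(x)|<\frac{8}{3\sqrt3}\,\frac{1}{1-|x|^2},
\end{equation}
and $\frac{8}{3\sqrt3}$ cannot be replaced by a smaller number.
\end{enumerate}
\end{theorem}

\begin{remark}
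The arXiv version of \cite{Liu22} asserts that equality forces $x=0$ also when $n=2$. By conformal invariance, equality is attained at every point of the disc, so we have corrected that clause.
\end{remark}

Several cases predate \cite{Liu22}. The estimate at the origin is the harmonic Schwarz lemma \cite[Theorem 6.26]{ABR01}, and the planar inequality can be found in Colonna \cite{Col89}. The case $n=4$ is due to Kalaj \cite{Kal17}, and the case $n=3$ follows from the work of Khavinson \cite{Kha92} and Melentijevi\'c \cite{Mel19}. Liu also conjectured that a factor $1-u(x)^2$ may be inserted on the right of \eqref{eqn:main}; this was disproved for $n\geq4$ in \cite{KMP22}.

The existing proof of Theorem \ref{thm:main} has two parts. The first is the Khavinson conjecture: at each point, the radial derivative has the largest sharp bound among all directional derivatives. Liu \cite{Liu21} proved it with the addition and product formulas for Gegenbauer polynomials. Khalfallah and Mateljevi\'c \cite{KhM26} recently obtained it as a limiting case of an $L^p$ theorem, which rests on a formula for the second derivative with respect to the direction. The second part \cite{Liu22} shows that, for $n\geq 4$, the normalized radial bound is a concave function of $|x|$. It uses Gegenbauer series, hypergeometric transformations and an inequality for ${}_2F_1$.

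We replace both parts. Instead of fixing the point and turning the direction, we fix the direction and move the point, and then the maximum principle reduces the problem to the radial case. The radial bound turns out to be a weighted average of an elementary function, which Jensen's inequality estimates at once. Besides calculus, the proof needs only the Poisson representation and the maximum principle.

The individual tools are not new. The substitution in Lemma \ref{lem:kernel} is standard in this subject; see \cite{KaM12,Mel19} and \cite[Lemma 2.1]{KhM26}. The integral $\Phi$ in Section \ref{sec:average} is the one studied in \cite{Liu22}. The reflection is the basic step of Alexandrov's method of moving planes, as used in \cite{Ser71,GNN79}. Obtaining a differential equation for an integral from an exact derivative is a classical device, made systematic in \cite{AZ90}.

\section{Outline of the proof}

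Let $\sigma$ be the normalized surface measure on $\sph$, let $e_1=(1,0,\dots,0)$, and write
\[
P(x,\zeta):=\frac{1-|x|^2}{|x-\zeta|^n},\qquad a:=\frac{n-2}{n}.
\]
Every harmonic $u:\ball\to(-1,1)$ has the form $u(x)=\int_{\sph}P(x,\zeta)f(\zeta)\,d\sigma(\zeta)$ with $|f|\leq1$; see \cite[Theorem 6.13]{ABR01}. We shall also use the slicing formula
\begin{equation}\label{eqn:slice}
n\int_{\sph}g(\eta_1)\,d\sigma(\eta)=\frac{n-1}{2}\,\kappa_n\int_{-1}^1g(t)(1-t^2)^{\frac{n-3}{2}}\,dt .
\end{equation}
The proof is a study of the function
\[
M(x):=n\int_{\sph}\frac{|\eta_1-ax_1|}{|\eta-x|^{n-2}}\,d\sigma(\eta),\qquad x\in\ball.
\]
Note that $M(-x)=M(x)$, and that $M(0)=\kappa_n$ by \eqref{eqn:slice}.

\begin{lemma}\label{lem:kernel}
Fix $x\in\ball$. Every harmonic $u:\ball\to(-1,1)$ satisfies
\[
(1-|x|^2)\,\partial_1u(x)\leq M(x),
\]
and exactly one such function gives equality. For $x=0$ this function is $U$.
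\end{lemma}

\begin{proof}
For $\eta\in\sph$, let $\zeta=\tau_x(\eta)$ be the other endpoint of the chord from $\eta$ through $x$. By the intersecting chords theorem,
\[
\zeta-x=-\frac{1-|x|^2}{|\eta-x|^2}\,(\eta-x).
\]
Thus $\tau_x$ is an involution of $\sph$. Up to sign it is an inversion centered at $x$, so it is conformal, with scale factor $(1-|x|^2)/|\eta-x|^2$. Hence
\[
P(x,\zeta)\,d\sigma(\zeta)=\frac{|\eta-x|^n}{(1-|x|^2)^{n-1}}\left(\frac{1-|x|^2}{|\eta-x|^2}\right)^{n-1}d\sigma(\eta)=\frac{d\sigma(\eta)}{|\eta-x|^{n-2}}.
\]
Moreover,
\[
(1-|x|^2)\frac{\nabla_xP(x,\zeta)}{P(x,\zeta)}=-2x+n\frac{1-|x|^2}{|\zeta-x|^2}(\zeta-x)=-2x-n(\eta-x)=-n(\eta-ax).
\]
Differentiating the Poisson integral therefore gives
\[
(1-|x|^2)\,\partial_1u(x)=-n\int_{\sph}\frac{\eta_1-ax_1}{|\eta-x|^{n-2}}\,f(\tau_x(\eta))\,d\sigma(\eta)\leq M(x),
\]
with equality if and only if
\begin{equation}\label{eqn:extremal}
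f(\tau_x(\eta))=-\sgn(\eta_1-ax_1)\quad\text{a.e.}
\end{equation}
This $f$ takes both values $\pm1$ on sets of positive measure, so its Poisson integral does map $\ball$ into $(-1,1)$. For $x=0$ we have $\tau_0(\eta)=-\eta$, and $f(\zeta)=\sgn\zeta_1$.
\end{proof}

Three propositions locate the supremum of $M$. The first moves the point to the $x_1$-axis.

\begin{proposition}\label{pro:axis}
If $n\geq3$ and $x\in\ball$ is not on the $x_1$-axis, then $M(x)<M(x_1e_1)$.
\end{proposition}

The second expresses $M$ on this axis as an average. Put
\[
w(\rho):=\frac{\rho^{n-1}}{1-\rho^2},\qquad
R(\rho):=\frac{(1-a^2\rho^2)^{\frac{n-1}{2}}}{\left(1-\frac{n-4}{n}\rho^2\right)^{\frac{n-4}{2}}\left(1-\frac{n-3}{n-1}\rho^2\right)}.
\]
Then $w(0)=0$, $w'>0$ on $(0,1)$, and $w(\rho)\to\infty$ as $\rho\to1$.

\begin{proposition}\label{pro:average}
If $n\geq3$ and $0<\rho<1$, then
\begin{equation}\label{eqn:average}
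M(\rho e_1)=\frac{\kappa_n}{w(\rho)}\int_0^\rho R(r)\,w'(r)\,dr.
\end{equation}
\end{proposition}

\begin{proposition}\label{pro:R}
If $n\geq4$, then $R<1$ on $(0,1)$. If $n=3$, then $R$ increases strictly on $[0,1]$, from $1$ to $\frac{16}{9\sqrt3}$.
\end{proposition}

These are proved in Sections \ref{sec:axis}--\ref{sec:R}. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a rotation we may assume that $|\nabla u(x)|=\partial_1u(x)$. Then Lemma \ref{lem:kernel} gives $(1-|x|^2)|\nabla u(x)|\leq M(x)$.

Let $n\geq4$. Propositions \ref{pro:average} and \ref{pro:R} give $M(\pm\rho e_1)<\kappa_n=M(0)$ for $0<\rho<1$. By Proposition \ref{pro:axis}, $M(x)<\kappa_n$ for every $x\neq0$. This proves \eqref{eqn:main}. By Lemma \ref{lem:kernel}, equality means that $x=0$ and that the rotated function is $U$.

Let $n=3$, so that $\kappa_3=\frac32$. The three propositions give
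\[
M(x)\leq M(|x_1|e_1)<\kappa_3R(1)=\frac{8}{3\sqrt3},
\]
which proves \eqref{eqn:main3}. As $\rho\to1$ we have $w(\rho)\to\infty$, so \eqref{eqn:average} and l'H\^opital's rule yield $M(\rho e_1)\to\kappa_3R(1)$. Since the bound in Lemma \ref{lem:kernel} is attained at every point, no smaller constant is admissible.

Let $n=2$. Then $a=0$ and $M\equiv\kappa_2$, which proves \eqref{eqn:main}. In complex notation, $\tau_x$ is the restriction to the circle of the automorphism $\varphi_x(z)=(x-z)/(1-\bar xz)$. By \eqref{eqn:extremal}, equality forces the rotated function to be $U\circ(-\varphi_x)$. Conversely, an automorphism $T$ with $T(x)=0$ has $|T'(x)|=1/(1-|x|^2)$, so $U\circ T$ gives equality at $x$.
\end{proof}

\begin{remark}
For $n=3$ the average \eqref{eqn:average} increases with $\rho$, so $M(x)\leq M(|x|e_1)$. This is the Khavinson conjecture in $\mathbb{R}^3$, the theorem of \cite{Mel19}. For $n\geq4$ we neither use nor reprove that conjecture, and the same goes for Liu's concavity theorem.
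\end{remark}

\section{The proof of Proposition \ref{pro:axis}}\label{sec:axis}

Fix $x$, put $s=ax_1\in(-1,1)$, and let $h$ be the harmonic function on $\ball$, continuous on $\overline{\ball}$, with boundary values $|\eta_1-s|$. The function $\eta_1-s$ changes sign on $\sph$, so
\begin{equation}\label{eqn:above}
h(y)>\left|\int_{\sph}(\eta_1-s)P(y,\eta)\,d\sigma(\eta)\right|=|y_1-s|,\qquad y\in\ball.
\end{equation}

\subsection*{Step 1}
We show that $h(z)<h(z_1e_1)$ for every $z\in\ball$ off the axis.

Since $h$ is invariant under rotations about the axis, we may take $z=(z_1,2d,0,\dots,0)$ with $d>0$. Consider the cap $D=\{y\in\ball:y_2>d\}$ and the reflection
\[
y^*=(y_1,\,2d-y_2,\,y_3,\dots,y_n).
\]
If $y_2>d$, then $|y^*|<|y|$. Hence $v(y)=h(y^*)-h(y)$ is harmonic in $D$ and continuous on $\overline D$. It vanishes on the flat part of $\partial D$. On the rest of $\partial D$ we have $y\in\sph$ and $y^*\in\ball$, so \eqref{eqn:above} gives
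\[
h(y^*)>|y_1-s|=h(y).
\]
By the strong maximum principle, $v>0$ in $D$. As $z\in D$ and $z^*=z_1e_1$, the claim follows.

\subsection*{Step 2}
Put $\lambda=\frac{n-2}{2}>0$. For $y\in\ball$ and $\eta\in\sph$, direct differentiation gives
\[
\frac{d}{dt}\,\frac{t^{\lambda}}{|\eta-ty|^{n-2}}=\lambda t^{\lambda-1}P(ty,\eta),\qquad 0<t\leq1.
\]
Integrating in $t$, and then against $|\eta_1-s|\,d\sigma(\eta)$, we find
\[
\int_{\sph}\frac{|\eta_1-s|}{|\eta-y|^{n-2}}\,d\sigma(\eta)=\lambda\int_0^1h(ty)\,t^{\lambda-1}\,dt.
\]
The points $x$ and $x_1e_1$ have the same first coordinate, so the same number $s$ occurs in $M(x)$ and in $M(x_1e_1)$. Therefore, by Step 1,
\[
M(x_1e_1)-M(x)=n\lambda\int_0^1\bigl[h(tx_1e_1)-h(tx)\bigr]t^{\lambda-1}\,dt>0.
\]
This proves the proposition. \qed

\section{The proof of Proposition \ref{pro:average}}\label{sec:average}

For $0<\rho<1$ and $-1<t<1$, write
\begin{gather*}
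Q=1-2\rho t+\rho^2,\qquad q=1-\tfrac{n-4}{n}\rho^2,\qquad A=n-1-(n-3)\rho^2,\\
k=(t-a\rho)(1-t^2)^{\frac{n-3}{2}}Q^{1-\frac n2},\qquad W=(1-t^2)^{\frac{n-1}{2}}Q^{1-\frac n2}.
\end{gather*}
By \eqref{eqn:slice},
\[
M(\rho e_1)=\frac{n-1}{2}\,\kappa_n\Phi(\rho),\qquad\text{where}\quad\Phi(\rho):=\int_{-1}^1|k|\,dt.
\]

\subsection*{Step 1}
We verify the identity
\begin{equation}\label{eqn:exact}
\rho(1-\rho^2)\,\partial_\rho k+Ak=-q\,\partial_tW.
\end{equation}
After division by $(1-t^2)^{\frac{n-3}{2}}Q^{-\frac n2}$, it reads
\begin{multline*}
\rho(1-\rho^2)\bigl[(n-2)(t-a\rho)(t-\rho)-aQ\bigr]+A(t-a\rho)Q\\
=q\bigl[(n-1)tQ-(n-2)\rho(1-t^2)\bigr].
\end{multline*}
Both sides are quadratic polynomials in $t$. Using
\[
2A-(n-2)(1-\rho^2)=nq,\qquad n(1-a^2\rho^2)-(n-1)q=1-\rho^2,
\]
we see that each side has
\begin{itemize}
\item the leading coefficient $-n\rho q$;
\item the value $\rho(1-\rho^2)q$ at $t=\rho$, where $Q=1-\rho^2$;
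\item the value $-a\rho(1-\rho^2)q$ at $t=a\rho$, where $Q=q$.
\end{itemize}
Since $a\rho\neq\rho$, the two polynomials coincide.

\subsection*{Step 2}
The derivative $\partial_\rho k$ is bounded in $t$, locally uniformly in $\rho$, and $k$ has the sign of $t-a\rho$. By dominated convergence,
\[
\Phi'(\rho)=\int_{-1}^1\sgn(t-a\rho)\,\partial_\rho k\,dt .
\]
Multiply \eqref{eqn:exact} by $\sgn(t-a\rho)$ and integrate in $t$. As $W$ vanishes at $t=\pm1$, we obtain
\[
\rho(1-\rho^2)\Phi'+A\Phi=2q\,W\big|_{t=a\rho}=2(1-a^2\rho^2)^{\frac{n-1}{2}}q^{\frac{4-n}{2}}=\frac{2}{n-1}AR.
\]
Now $w'/w=A/[\rho(1-\rho^2)]$, so this equation says that
\[
(w\Phi)'=\frac{2}{n-1}\,R\,w'.
\]
Since $w\Phi\to0$ as $\rho\to0$, integration gives \eqref{eqn:average}. \qed

\section{The proof of Proposition \ref{pro:R}}\label{sec:R}

Let $n\geq4$, fix $0<\rho<1$, and put
\[
L(p):=\log\Bigl(1-\rho^2+\frac{\rho^2}{p}\Bigr),\qquad p>0.
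\]
This function is strictly convex, because
\[
L''(p)=\frac1{p^2}-\Bigl(p+\frac{\rho^2}{1-\rho^2}\Bigr)^{-2}>0.
\]
Since $1-a^2=4(n-1)/n^2$ and $L(1)=0$, the definition of $R$ can be written as
\[
2\log R(\rho)=(n-1)L\Bigl(\frac{n^2}{4(n-1)}\Bigr)-\Bigl[(n-4)L\Bigl(\frac n4\Bigr)+2L\Bigl(\frac{n-1}{2}\Bigr)+L(1)\Bigr].
\]
The weights $n-4$, $2$, $1$ are nonnegative with sum $n-1$, and
\[
(n-4)\cdot\frac n4+2\cdot\frac{n-1}{2}+1=(n-1)\cdot\frac{n^2}{4(n-1)}.
\]
By Jensen's inequality, $\log R(\rho)\leq0$. The inequality is strict because $\frac{n-1}{2}\neq1$.

For $n=3$ the weight $n-4$ is negative, which accounts for the exceptional dimension. In this case
\[
R(\rho)=\Bigl(1-\frac{\rho^2}{9}\Bigr)\Bigl(1+\frac{\rho^2}{3}\Bigr)^{\frac12},\qquad
\frac{R'(\rho)}{R(\rho)}=\frac{3\rho(1-\rho^2)}{(9-\rho^2)(3+\rho^2)}.
\]
So $R$ increases strictly on $[0,1]$, from $R(0)=1$ to $R(1)=\frac{16}{9\sqrt3}$. \qed

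\end{document}
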